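\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\sO}{\mathcal{O}} \nc{\sF}{\mathcal{F}} \nc{\sG}{\mathcal{G}}
\nc{\sJ}{\mathcal{J}} \nc{\sK}{\mathcal{K}} \nc{\fa}{\mathfrak{a}}
\nc{\bA}{\mathbf{A}} \nc{\bB}{\mathbf{B}} \nc{\bM}{\mathbf{M}}
\nc{\bN}{\mathbf{N}} \nc{\bQ}{\mathbf{Q}} \nc{\bZ}{\mathbf{Z}}
\nc{\Qcoh}{\on{Qcoh}} \nc{\Perf}{\on{Perf}} \nc{\Mod}{\on{Mod}}
\nc{\Hom}{\on{Hom}} \nc{\End}{\on{End}} \nc{\Maps}{\on{Maps}}
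\nc{\Ind}{\on{Ind}} \nc{\Fib}{\on{Fib}} \nc{\Cofib}{\on{Cofib}}
\nc{\Spec}{\on{Spec}} \nc{\Fact}{\on{Fact}} \nc{\thick}{\on{thick}}
\nc{\K}{\mathrm{K}} \nc{\KH}{\mathrm{KH}} \nc{\HH}{\mathrm{HH}}
\nc{\id}{\mathrm{id}} \nc{\cl}{\mathrm{cl}} \nc{\pr}{\mathrm{pr}}
\nc{\colim}{\varinjlim} \nc{\modmod}{/\!\!/} \nc{\hy}{\hat{y}}

\title{Algebraic K-theory of abstract blow-ups of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that algebraic K-theory satisfies pro-descent for all abstract blow-ups of derived Artin stacks of finite cohomological dimension, and that truncating invariants satisfy cdh descent on these stacks.
Neither the resolution property nor compact generation is assumed.
On noetherian stacks with affine diagonal, both results hold whenever the K-theory of quasi-coherent sheaves is defined.
For modifications of finite Tor-amplitude we allow all additive invariants and arbitrary stabilizers.
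Two counterexamples show that the hypotheses are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Extending work of Thomason \cite{Th}, Khan proved that additive invariants carry the blow-up square of a derived Artin stack in a quasi-smooth centre to a cartesian square \cite[Thm.~A]{Kh}.
For other centres this fails, and one has to pass to the formal neighbourhoods of the centre and of the exceptional locus.
We prove descent in this form for arbitrary centres, and indeed for arbitrary proper modifications.

By a \emph{stack} we mean a quasi-compact quasi-separated derived Artin stack.
An \emph{abstract blow-up} of a stack $X$ consists of a closed immersion $Z\to X$ whose ideal $\fa\subseteq\pi_0\sO_X$ is of finite type, and a representable proper morphism $p:Y\to X$, almost of finite presentation, which is invertible over $X\smallsetminus Z$.
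Let $Z=Z_1\to Z_2\to\cdots$ be the derived infinitesimal neighbourhoods of $Z$ (see \ref{ssec:nbhd}), and put $Y_n=Y\times_XZ_n$.
An invariant $E$ gives a square of towers of spectra
\begin{equation}\label{eq:square}
\begin{tikzcd}
E(X)\ar{r}\ar{d}{p^*} & \{E(Z_n)\}_n\ar{d}\\
E(Y)\ar{r} & \{E(Y_n)\}_n.
\end{tikzcd}
\end{equation}
It is \emph{weakly cartesian} if each homotopy group of its total fibre is pro-zero.

For a localizing invariant $E$ we put $E(X)=E(\Qcoh(X))$, using Efimov's extension of $E$ to dualizable categories \cite{Ef}.
This is $E(\Perf(X))$ whenever $\Qcoh(X)=\Ind\Perf(X)$.
We call $E$ \emph{connective} if for every $i$ there is an $N$ such that $E$ takes $N$-connective maps of connective ring spectra to $i$-connective maps.
Examples are $\K$, $\mathrm{THH}$ and $\mathrm{TC}$, see \cite[Sect.~2]{LT1}.

We say that $X$ has \emph{finite virtual cohomological dimension} (finite vcd) if it has a finite locally free cover by a stack of finite quasi-coherent cohomological dimension.
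We call $X$ \emph{moderate} if it has a representable Nisnevich cover by a stack of finite vcd.

\begin{thmX}\label{thm:A}
Let $X$ be a moderate stack.
Then $\Qcoh(X)$ is dualizable, and the square \eqref{eq:square} is weakly cartesian for every abstract blow-up of $X$ and every connective localizing invariant $E$.
\end{thmX}

Moderate stacks include all stacks over $\bQ$ with affine stabilizers, and all noetherian stacks with affine stabilizers that are linearly reductive in positive characteristic \cite[Thm.~C]{HR1}.
They also include all classical stacks with quasi-finite separated diagonal, tame or not \cite[Thm.~4.1]{HR2}.
A classical noetherian stack with affine diagonal is moderate \emph{if and only if} $\Qcoh(X)$ is dualizable (Proposition~\ref{prop:moderate}).
For such stacks Theorem~\ref{thm:A} therefore holds whenever its statement makes sense.

If $p$ has finite Tor-amplitude, as a quasi-smooth blow-up does, then no condition on the stabilizers or on the connectivity of $E$ is needed, and the conclusion is stronger.

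\begin{thmX}\label{thm:B}
Let $X$ be a stack with bounded structure sheaf, and consider an abstract blow-up in which $p$ has finite Tor-amplitude.
For every additive invariant $E$, the square \eqref{eq:square} formed with $E(\Perf(-))$ is a cartesian square of pro-spectra.
\end{thmX}

One would like to have the conclusion of Theorem~\ref{thm:B} for all $p$.
This is false in two independent ways.

\begin{thmX}\label{thm:C}
Let $k$ be a field, $X=\Spec k[t,\epsilon]/(\epsilon^2)$ and $Z=V(t)$.
Let $Y$ be the classical blow-up of $X$ in the ideal $(t,\epsilon)$.
\begin{enumerate}
\item For $k=\bQ$, the square \eqref{eq:square} is not weakly cartesian for the localizing invariant $\bigoplus_{j\in\bZ}\HH(-/\bQ)[j]$.
For $\HH(-/\bQ)$ it is not a cartesian square of pro-spectra.
\item For $k=\mathbf{F}_2$, after base change to $X\times B(\bZ/2)$, the square formed with $\K(\Perf(-))$ is not weakly cartesian.
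\end{enumerate}
\end{thmX}

Thus neither ``connective'' nor ``weakly'' can be deleted from Theorem~\ref{thm:A}, and on wild stacks $\Qcoh$ cannot be replaced by $\Perf$.

\subsection{}

The closest earlier results are the following.
\begin{enumerate}[label=(\alph*)]
\item For noetherian schemes, Theorem~\ref{thm:A} is due to Kerz--Strunk--Tamme \cite{KST} and Land--Tamme \cite{LT1}.
Kelly--Saito--Tamme \cite{KeST} proved it for derived schemes.
\item Bachmann--Khan--Ravi--Sosnilo \cite[Thm.~C]{BKRS} treated noetherian stacks with affine diagonal and \emph{nice} stabilizers, that is, extensions of tame finite groups by groups of multiplicative type.
This excludes $\mathrm{GL}_2$ and $\mathbf{G}_a$ even in characteristic zero.
A remark in their introduction asserts the result for arbitrary localizing invariants; Theorem~\ref{thm:C}(i) shows that some connectivity hypothesis is needed there.
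\item For quasi-smooth blow-ups of derived schemes, a strong form of pro-descent due to Antieau appears in \cite{KeST}.
\end{enumerate}

The proofs of (a) and (b) use flatification to reduce to finite morphisms and quasi-smooth blow-ups.
This needs enough vector bundles, which are not known to exist on a general stack.
We use only that the unit and counit of $(p^*,p_*)$ are invertible up to $\fa$-power torsion.
A cyclic invariance property of relative K-theory (Theorem~\ref{thm:cyclic}) lets us pass from the unit to the counit, and a connectivity estimate (Theorem~\ref{thm:conn}) controls the error.
The argument also works for spectral schemes, which answers a question raised in the introduction of \cite{KeST}; see Remark~\ref{rem:spectral}.

\subsection{}

A localizing invariant is \emph{truncating} if $E(R)\simeq E(\pi_0R)$ for all connective ring spectra $R$.
Examples are $\KH$, the fibre of $\K\to\mathrm{TC}$, and periodic cyclic homology over $\bQ$ \cite[Sect.~3]{LT1}.

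\begin{thmX}\label{thm:D}
Let $E$ be a truncating invariant and $X$ a moderate stack.
\begin{enumerate}
\item If $X'\to X$ is a closed immersion whose ideal in $\pi_0\sO_X$ is nilpotent, then $E(X)\simeq E(X')$.
\item For every abstract blow-up, $E(X)\simeq E(Y)\times_{E(Y\times_XZ)}E(Z)$.
\item On classical moderate stacks, $E$ satisfies cdh descent: it is cartesian on representable Nisnevich squares and on finitely presented representable abstract blow-up squares.
\end{enumerate}
\end{thmX}

For $\KH$ this extends the theorem of Cisinski \cite{Ci}, proved for algebraic spaces in \cite[Thm.~D]{Kh}.
Stacks with nice stabilizers were treated by Hoyois--Krishna \cite{HK} for $\KH$, and by Elmanto--Sosnilo \cite{ES} for all truncating invariants.
Hoyois \cite{Ho} treated quotients by linearly reductive groups, for a variant of $\KH$.
Levy and Sosnilo \cite{LS} proved (i) for a large class of quasi-geometric stacks, on which $\Perf(X)$ carries what they call a $c$-structure.
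In the presence of the resolution property, this is the main input needed for the criterion of \cite{Kh}.
Theorem~\ref{thm:D} requires no perfect complexes on $X$ at all.
We do not decide whether $\KH$ formed with perfect complexes satisfies cdh descent on wild stacks.

\subsection{}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:conn} proves the connectivity estimate.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:blowup}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:perfect}, and Theorem~\ref{thm:D} in Section~\ref{sec:cdh}.

\section{Preliminaries}\label{sec:prelim}

We work over a fixed commutative ring, for instance $\bZ$.
Stable $\infty$-categories, functors and ring spectra are linear over it.
Invariants take values in spectra and need not preserve filtered colimits.
Indexing is homological, $\Hom$ is the mapping spectrum, and a map is $N$-connective if its fibre is.
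An exact functor is \emph{$N$-connective} if it takes connective objects to $N$-connective ones.
Algebras are associative unless we say otherwise.

A map of towers of spectra is a \emph{weak isomorphism} if it is a pro-isomorphism on each homotopy group.
We use the same term for uniformly bounded below towers of sheaves.
For these it means that all truncations $\tau_{\le N}$ are pro-isomorphisms, so it is stable under pullback and under tensoring with connective objects.

\subsection{Dualizable categories}

A functor is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if its right adjoint does too.
We use the following facts from \cite[Sects.~1 and~4]{Ef}.

A presentable stable $\infty$-category $\bM$ is dualizable if and only if the functor $\colim:\Ind(\bM)\to\bM$ has a left adjoint $\hy$.
Equivalently, it satisfies (AB6): for every family of filtered diagrams $x_s:\Lambda_s\to\bM$, the map
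\[
\colim_{(j_s)\in\prod\Lambda_s}\prod_s x_s(j_s)\longrightarrow\prod_s\colim_{\Lambda_s}x_s
\]
is invertible.
The functor $\hy$ is fully faithful, and $\Ind(F)\,\hy\simeq\hy\,F$ for strongly continuous $F$.
We write $y$ for the Yoneda embedding.

A strongly continuous fully faithful functor into a dualizable category, followed by the projection to the quotient, is called an \emph{exact sequence}; all three terms are then dualizable.
Every localizing invariant extends to dualizable categories and strongly continuous functors, taking exact sequences to fibre sequences.

\begin{lem}\label{lem:dualizable}
A presentable stable $\infty$-category $\bM$ is dualizable in each of the following cases.
\begin{enumerate}
\item There is a conservative functor from $\bM$ to a dualizable category which preserves limits and colimits.
\item The identity lies in the thick subcategory generated by composites of continuous functors $\bM\to\bN\to\bM$, where $\bN$ is dualizable and the second functor preserves limits.
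\end{enumerate}
\end{lem}

\begin{proof}
We check (AB6). Case (i) is clear.
In case (ii), the continuous endofunctors $T$ such that (AB6) holds for all families of the form $Tx_s$ form a thick subcategory, which contains the given composites.
\end{proof}

\subsection{Stacks}

For a representable morphism $f$ of stacks, $f_*$ is continuous, satisfies base change and the projection formula, and is $(-m)$-connective for some $m$.
So a stack that is representable over a stack of finite vcd has finite vcd, and likewise for moderate stacks.
For an algebra $A$ in $\Qcoh(X)$ we write $E(A)=E(\Mod_A(\Qcoh(X)))$.

\begin{lem}\label{lem:Nis}
Let $V\subseteq X$ be a quasi-compact open, let $e:X'\to X$ be representable, \'etale and invertible over the reduced complement of $V$, and put $V'=e^{-1}(V)$.
If $\Qcoh$ is dualizable for $V$, $X'$ and $V'$, then it is so for $X$, and localizing invariants are cartesian on this square.
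\end{lem}

\begin{proof}
Every sheaf on $X$ is the fibre product of the direct images of its restrictions to $V$ and $X'$ over that of its restriction to $V'$.
Also, $e^*$ identifies the kernels of restriction to $V$ and to $V'$.
Both facts are local on $X$ and standard for algebraic spaces.
The first gives dualizability by Lemma~\ref{lem:dualizable}(ii).
The second gives two exact sequences with the same first term.
\end{proof}

By Nisnevich d\'evissage \cite[Lem.~3.4]{HR2} and this lemma, it suffices to prove Theorem~\ref{thm:A} and Theorem~\ref{thm:D}(i) for stacks of finite vcd.

\subsection{Infinitesimal neighbourhoods}\label{ssec:nbhd}

Let $Z\to X$ be a closed immersion with ideal $\fa$ of finite type.
Put $I=\Fib(\sO_X\to\sO_Z)$ and $I_n=I^{\otimes n}$.
The commutative algebra
\[
A_n=\on{Tot}_{\le n-1}\big(\sO_Z^{\otimes(\bullet+1)}\big)
\]
has underlying module $\Cofib(I_n\to\sO_X)$ \cite[Prop.~2.14]{MNN}.
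So it is connective, with $\pi_0A_n=\pi_0\sO_X/\fa^n$.
We put $Z_n=\Spec A_n$; other models of the formal completion give the same theorem (Remark~\ref{rem:models}).

For a stack $V$ over $X$ we put $V_n=V\times_XZ_n$, we keep the notation $I_n$ and $A_n$ for the pullbacks to $V$, and we set
\[
\Phi(V)=\{\Fib(E(V)\to E(V_n))\}_n.
\]
We call $M\in\Qcoh(V)$ \emph{nil} if it is bounded below and each $\pi_iM$ is killed by a power of $\fa$.

\begin{lem}\label{lem:nil}
Nil objects are stable under cofibres, pullbacks, and tensor products with bounded below objects.
If $M$ is nil, then $\{\pi_i(I_n\otimes M)\}_n$ is pro-zero for each $i$.
If $M$ is also bounded, then $I_m\otimes M\to M$ is null for some $m$.
\end{lem}

\begin{proof}
A bounded nil object is a finite extension of $A_1$-modules.
For an $A_1$-module $M$, the map $M\to A_1\otimes M$ has a retraction, so $I\otimes M\to M$ is null.
The exponent $m$ is subadditive in extensions, which gives the last claim.
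The others follow by applying this description to the truncations $\tau_{\le j}M$.
\end{proof}

For representable $p:Y\to X$ with diagonal $\Delta$, put $\sO_\Delta=\Delta_*\sO_Y$ and
\[
\sJ=\Fib(\sO_X\to p_*\sO_Y),\qquad \sK=\Fib(\sO_{Y\times_XY}\to\sO_\Delta).
\]

\begin{lem}\label{lem:JK}
For an abstract blow-up, $\sJ$ and $\sK$ are almost perfect and nil.
\end{lem}

\begin{proof}
Direct image along a representable proper morphism almost of finite presentation preserves almost perfect complexes \cite[Thm.~5.6.0.2]{SAG}.
This applies to $p$ and $\Delta$.
So $M\in\{\sJ,\sK\}$ is almost perfect, and it vanishes away from $Z$.
On an affine chart, $\Hom(M,\tau_{\le i}M)[1/f]\simeq\Hom(M,\tau_{\le i}M[1/f])\simeq0$ for $f\in\fa$.
Hence a power of $f$ kills $\pi_iM$, and $\fa$ is of finite type.
\end{proof}

\section{The connectivity theorem}\label{sec:conn}

We show that a highly connective map of algebras on a stack behaves, for localizing invariants, like a highly connective map of connective rings.
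The idea of reaching connective rings by finitely many Eilenberg swindles is due to Levy and Sosnilo \cite{LS}, following Levy's work on $(-1)$-connective rings \cite{Le}.
We need a version for dualizable categories, with estimates, and we prove it in full.

\subsection{Absorbing objects}

\begin{defn}
An object $P$ of a dualizable category $\bM$ is \emph{absorbing} if $P$ is isomorphic to the sum of countably many copies of itself, and $\hy(\bM)$ lies in the localizing subcategory $\langle yP\rangle\subseteq\Ind(\bM)$.
For a continuous endofunctor $T$ we put
\[
h(T)=\Hom(P,TP),\qquad h^c(T)=\Hom(yP,\Ind(T)\,\hy P).
\]
\end{defn}

Let $F:\bM\to\bM'$ be a strongly continuous functor of dualizable categories whose right adjoint $F^R$ is conservative.
If $P$ is absorbing then so is $FP$, because $F$ generates $\bM'$ and commutes with $\hy$.
Put $J=\Fib(\id\to F^RF)$.

\begin{lem}\label{lem:calkin}
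There are ring maps $S=\End(P)\to R\to R'$ such that $R\otimes_SR\simeq R$,
\[
R\simeq\Cofib(h^c(\id)\to h(\id)),\qquad \Fib(R\to R')\simeq\Cofib(h^c(J)\to h(J)),
\]
and for every localizing invariant, $E(F)$ is the desuspension of $E(R)\to E(R')$.
\end{lem}

\begin{proof}
We have $\langle yP\rangle\simeq\Mod_S$, and $\hy:\bM\to\Mod_S$ is fully faithful and strongly continuous.
The quotient is generated by the image of $yP$, which is compact; let $R$ be its endomorphism ring.
The localization of $yP$ is the cofibre of $\hy P\to yP$, which gives the formula for $R$.
Since $\Mod_S\to\Mod_R$ is a localization, $R\otimes_SR\simeq R$.
Countable direct sum is an endofunctor of $\thick(P)$, so $E(S)=0$ and $E(\bM)\simeq E(R)[-1]$.

The same construction for $FP$ gives $R'$, and $\Ind(F)$ gives a map of exact sequences.
By adjunction $R'\simeq\Cofib(h^c(F^RF)\to h(F^RF))$, whence the formula for the fibre.
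\end{proof}

\subsection{Bounded below rings}

Call a ring spectrum $R$ \emph{admissible} if $M\otimes_RL$ is connective whenever the underlying spectra of $M$ and $L$ are.
A $(-1)$-connective ring is admissible, since the bar construction is filtered with connective graded pieces $M\otimes R^{\otimes j}\otimes L[j]$.
If $S$ is admissible and $R\otimes_SR\simeq R$, then $R$ is admissible, since $M\otimes_RL\simeq M\otimes_SL$.

\begin{prop}\label{prop:rings}
Let $e,N\ge0$, let $R$ be admissible and $(-e)$-connective, and let $R\to R'$ be $N$-connective.
There is an $N$-connective map $S\to S'$ of connective rings such that $E(R)\to E(R')$ is the $e$-fold desuspension of $E(S)\to E(S')$ for all localizing invariants $E$.
\end{prop}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial.
Say that a right module $M$ has \emph{weight $\le0$} if $\Hom_R(M,L)$ is connective for all connective $L$.
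This class contains $R[j]$ for $j\le0$ and is closed under sums and extensions.
By the Milnor sequence, it contains the colimit of any sequence that starts in the class and has its successive cofibres in the class.

Let $M$ have weight $\le0$.
Attach cells $R[j]$ with $j\le0$ to kill all negative homotopy groups, and repeat this countably often.
We obtain $M\to P(M)$, where $P(M)$ is connective and both $P(M)$ and $P(M)/M$ have weight $\le0$.
Put $M_0=R$ and $M_{i+1}=P(M_i)/M_i$.
Then $M_i$ is $(i-e)$-connective for $i\le e$.
Let $P$ be the sum of countably many copies of $P(M_0)\oplus\dots\oplus P(M_{e-1})\oplus M_e$.
It is connective of weight $\le0$, and it is absorbing since $R\in\thick(P)$.

Apply Lemma~\ref{lem:calkin} to $\Mod_R\to\Mod_{R'}$.
For the functor given by a bimodule $B$ we have
\[
h(B)=\Hom_R(P,P\otimes_RB),\qquad h^c(B)\simeq P\otimes_R\Hom_R(P,B).
\]
The second formula holds because $M\mapsto\Hom(yP,\Ind(B)\hy M)$ is continuous with value $\Hom_R(P,B)$ at $R$.
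By admissibility, both spectra are $j$-connective if $B$ is.
Moreover $\End(P)$ is connective.
So the lemma produces an $N$-connective ring map whose source is admissible and $(1-e)$-connective.
\end{proof}

\subsection{Absorbing objects on stacks}

Say that $\sF\in\Qcoh(X)$ satisfies (L) if its restriction to $X_\cl$ is the colimit of a sequence of almost perfect complexes $\sF_j$, in which each transition map factors smooth-locally through a perfect complex of Tor-amplitude $\le0$.
This condition is stable under pullbacks and tensor products.

\begin{lem}\label{lem:L}\leavevmode
\begin{enumerate}
\item If $X$ has cohomological dimension $\le d$ and $\sF$ satisfies \textup{(L)}, then $\Hom(\sF,-)$ is $(-d-1)$-connective.
\item If $a:U\to X$ is representable, faithfully flat and almost of finite presentation, then $D=a_*\sO_U$ and $C=\Cofib(\sO_X\to D)$ satisfy \textup{(L)}.
\end{enumerate}
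\end{lem}

\begin{proof}
(i) Using Postnikov towers, it suffices to bound $\Hom(\sF,M)$ for discrete $M$, so we may assume that $X$ is classical.
The sheaves $\mathcal{E}xt^q(\sF_j,M)$ are quasi-coherent, and their transition maps vanish for $q>0$.
By the local-to-global spectral sequence, $\{\on{Ext}^i(\sF_j,M)\}_j$ is pro-zero for $i>d$.
The Milnor sequence gives $\on{Ext}^i(\sF,M)=0$ for $i>d+1$.

(ii) The stack $X_\cl$ is a limit of noetherian stacks along affine maps \cite{Ry2}, and $a_\cl$ descends to one of them \cite[App.~B]{Ry1}.
By base change we may assume that $X$ is classical and noetherian.
For discrete $M$, the complex $D\otimes M=a_*a^*M$ lies in a fixed range of degrees $[-m,0]$, and $M$ injects into its $\pi_0$.
So $\sF\in\{D,C\}$ has Tor-amplitude in $[-m,0]$.

The homotopy sheaves of $\sF$ are countably generated, so $\sF$ is the colimit of a sequence of coherent complexes $\sF_j$ in degrees $[-m,0]$.
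On an affine atlas, Lazard's theorem shows that $\sF$ is also a filtered colimit of perfect complexes of Tor-amplitude in $[-m,0]$.
Both kinds of complexes are compact among complexes in degrees $[-m,0]$.
Hence a subsequence of $(\sF_j)$ has the required factorizations.
\end{proof}

\begin{prop}\label{prop:generator}
If $X$ has finite vcd, then $\Qcoh(X)$ is dualizable.
It has an absorbing object $\sG$ such that, for some $c\ge1$:
\begin{enumerate}
\item the object $\sG$ and the functor $\Hom(\sG,-)$ are $(-c)$-connective;
\item $\Hom(\sG,M\otimes\sG)$ is $(-1)$-connective for all connective $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $X$ has cohomological dimension $\le d$.
Choose a smooth atlas $a:U\to X$ with $U$ affine, and let $C$ and $D$ be as above.
By Lemma~\ref{lem:L}, the map $(C[-1])^{\otimes(d+2)}\to\sO_X$ is null.
So $\sO_X$ is a retract of its cofibre, which is a finite extension of shifts of the objects $D\otimes C^{\otimes j}=a_*a^*C^{\otimes j}$.
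(For noetherian stacks with affine diagonal, this descendability of $D$ is due to Hall \cite{Ha}.)

The module $a^*C^{\otimes j}$ is bounded below, and has projective dimension $\le1$ by Lemma~\ref{lem:L}(i) on $U$.
So it lies in $\thick(\sO_U^{\oplus\lambda})$ for an infinite cardinal $\lambda$.
Put $\sG=D^{\oplus\lambda}$.
Then $\sO_X\in\thick(\sG)$, so the identity lies in the thick subcategory generated by the functor $\sG\otimes-\simeq a_*(a^*(-)^{\oplus\lambda})$.
Lemma~\ref{lem:dualizable}(ii) gives dualizability.

For any $M$ we have $\hy(a^*M)\in\langle y\sO_U\rangle$, and therefore
\[
\Ind(\sG\otimes-)\,\hy M\simeq\Ind\big(a_*(-)^{\oplus\lambda}\big)\,\hy(a^*M)\in\langle y\sG\rangle.
\]
It follows that $\hy M\in\langle y\sG\rangle$, so $\sG$ is absorbing.
Property (i) follows from Lemma~\ref{lem:L} on $X$.
Property (ii) follows from the same lemma on $U$, since
\[
\Hom(\sG,M\otimes\sG)\simeq\textstyle\prod_\lambda\Hom_U(a^*D,a^*M^{\oplus\lambda}).
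\]

In general, let $f:X'\to X$ be a finite locally free cover of finite cohomological dimension, with $a:U\to X'$ and $\sG'$ as above.
The right adjoint $f^!$ of $f_*$ is continuous, t-exact and conservative, since $f_*f^!\simeq(f_*\sO_{X'})^\vee\otimes-$.
So $\Qcoh(X)$ is dualizable by Lemma~\ref{lem:dualizable}(i), and $\sG=f_*\sG'$ is absorbing and satisfies (i).
Since $\sG=(fa)_*\sO_U^{\oplus\lambda}$, property (ii) follows as before.
\end{proof}

\subsection{The estimate}

\begin{thm}\label{thm:conn}
Let $X$ have finite vcd.
There is a constant $e$ with the following property.
Let $A$ be a connective algebra in $\Qcoh(X)$, let $T$ be a right t-exact continuous monad on $\Qcoh(X)$, and let $T\to A\otimes-$ be an $N$-connective map of monads, with $N\ge e$.
Then there is an $(N-e)$-connective map $S\to S'$ of connective rings such that $E(\Mod_T)\to E(A)$ is the $(e+1)$-fold desuspension of $E(S)\to E(S')$ for all localizing invariants $E$.
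\end{thm}

\begin{proof}
Take $\sG$ and $c$ as in Proposition~\ref{prop:generator}, and put $e=2c$.
The category $\bM=\Mod_T$ is dualizable and has a t-structure detected on underlying sheaves.
The object $P=T\sG$ is absorbing, and both $P$ and $\Hom(P,-)$ are $(-c)$-connective.

The functor $\colim:\Ind(\bM)\to\bM$ is left t-exact, so its left adjoint $\hy$ is right t-exact.
Thus $\hy P$ is a filtered colimit of $(-c)$-connective objects.
Consequently $h(B)$ and $h^c(B)$ are $(j-e)$-connective for every $j$-connective continuous endofunctor $B$.

Apply Lemma~\ref{lem:calkin} to $\bM\to\Mod_A$.
The functor $J$ is $N$-connective: this holds by assumption on free modules, and in general by the bar resolution.
So $R$ is $(-e)$-connective and $R\to R'$ is $(N-e)$-connective.
The fibre sequence
\[
h(J)\to\End(P)\to\Hom(\sG,A\otimes\sG)
\]
shows that $\End(P)$ is $(-1)$-connective.
Hence $R$ is admissible, and Proposition~\ref{prop:rings} applies.
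\end{proof}

\begin{cor}\label{cor:weak}
Let $X$ have finite vcd and let $E$ be connective.
A weak isomorphism $\{B_n\}\to\{B'_n\}$ of towers of connective algebras in $\Qcoh(X)$ induces a weak isomorphism $\{E(B_n)\}\to\{E(B'_n)\}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:conn}, the connectivity of $E(B)\to E(\tau_{\le N}B)$ tends to infinity with $N$, uniformly in $B$.
So it suffices to show that $\{\tau_{\le N}B_n\}\to\{\tau_{\le N}B'_n\}$ is an isomorphism of pro-algebras.

Let $C$ be an $N$-truncated connective algebra, and let $\mathsf{T}$ be the tensor algebra functor.
The space of algebra maps $B\to C$ is the totalization of the $N$-truncated spaces $\Maps(\mathsf{T}^jB,C)$, each of which depends only on the underlying sheaf of $\tau_{\le N}B$.
Totalizations of $N$-truncated spaces commute with filtered colimits.
Hence the two pro-algebras corepresent the same functor.
\end{proof}

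\subsection{Moderate stacks}

The next result shows that our hypothesis is optimal for noetherian stacks with affine diagonal.
It is not used in the proofs of the main theorems.
Dualizability in the noetherian case is due to Stefanich \cite{St}, who also constructs covers like the ones below.

\begin{prop}\label{prop:moderate}
If $X$ is moderate, then $\Qcoh(X)$ is dualizable.
The converse holds if $X$ is classical and noetherian with affine diagonal.
\end{prop}

\begin{proof}
The first claim follows from Proposition~\ref{prop:generator} and Lemma~\ref{lem:Nis}.

Suppose conversely that $\Qcoh(X)$ is dualizable.
By the main theorem of \cite{St}, each geometric stabilizer of positive characteristic contains a torus with finite quotient.
By \cite[Sect.~2.1]{St}, such a family of groups over an integral base either lies generically over $\bQ$, or contains a torus with finite flat quotient after a finite flat cover of a dense open.
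By noetherian induction, the orders of the quotients are at most some $r$.
So the stabilizers of $X[1/r!]$ in positive characteristic are linearly reductive, and $X[1/r!]$ has finite cohomological dimension \cite[Thm.~C]{HR1}.

The residual gerbe at a point of positive characteristic has a finite syntomic cover by the classifying stack of a torus.
By \cite[Thms.~1.4--1.6]{AHHR}, this cover extends to an affine syntomic morphism to $X$ whose source has cohomological dimension $0$.
Take the quasi-finite loci of finitely many such morphisms, together with $X[1/r!]$.
This gives a separated representable quasi-finite flat cover $U\to X$ with $U$ of finite cohomological dimension.
By \cite[Thm.~6.1]{HR2}, there are a representable Nisnevich cover $X'\to X$ and a finite locally free cover of $X'$ which is representable over $U$.
\end{proof}

\section{Descent for abstract blow-ups}\label{sec:blowup}

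\subsection{Free quotients}

Let $\bM$ be dualizable, and let $W$ be a continuous endofunctor with a map $\omega:W\to\id$.
Let $\bM\modmod W$ be the $\infty$-category of objects $x$ equipped with a null-homotopy of $\omega_x$.
It is the category of modules over a continuous monad $T_W$, namely the pushout of the two monad maps $\bigoplus_jW^j\to\id$ classified by $\omega$ and $0$.
Placing $W$ in filtration degree $1$ gives $T_W$ an exhaustive increasing filtration, natural in $W$, with
\begin{equation}\label{eq:filtration}
\on{gr}_jT_W\simeq W^j[j]\quad(j\ge0),\qquad \on{Fil}_1T_W\simeq\Cofib(\omega).
\end{equation}
We put
\[
E(\bM;W)=\Fib\big(E(\bM)\to E(\bM\modmod W)\big).
\]

Let $F:\bA\to\bB$ be strongly continuous with right adjoint $F^R$, and let $FW\to W'F$ be a map over $F$.
Its mate $WF^R\to F^RW'$ lifts $F^R$ to a functor $\bB\modmod W'\to\bA\modmod W$ which preserves limits and colimits.
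The left adjoint of this lift induces a map $E(\bA;W)\to E(\bB;W')$, functorially in the data.

\subsection{Cyclic invariance}

The following theorem is in the spirit of Land and Tamme's treatment of pullbacks and pushouts of rings \cite{LT1,LT2}.
When $\chi$ and $\phi$ vanish, it is a form of the known trace property of the K-theory of parametrized endomorphisms (see \cite{HNS}).

\begin{thm}\label{thm:cyclic}
Let $F:\bA\to\bB$ be a strongly continuous functor of dualizable categories, with unit $\eta$ and counit $\varepsilon$.
Let $G:\bB\to\bA$ be continuous.
Suppose given maps $\chi:G\to F^R$ and $\phi:GF\to\id$, and a homotopy $\eta\circ\phi\simeq\chi F$.
Equip $FG$ with the map $\varepsilon\circ F\chi:FG\to\id$.
Then the identity of $FGF$ induces an isomorphism
\[
E(\bA;GF)\xrightarrow{\ \sim\ }E(\bB;FG)
\]
for every localizing invariant $E$.
\end{thm}

\begin{proof}
Let $\Fact(\chi)$ be the $\infty$-category of pairs $(x,z)$, where $x\in\bB$ and $Gx\to z\to F^Rx$ is a factorization of $\chi_x$.
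Such a factorization is the same as a map from $\Cofib(\chi_x)$ to the object $z'=\Cofib(z\to F^Rx)$.
So $\Fact(\chi)$ is presentable and stable, with limits and colimits computed on $x$ and $z$.
It is dualizable by Lemma~\ref{lem:dualizable}(i).

The functor $(x,z)\mapsto x$ has the fully faithful left adjoint $\ell(x)=(x,Gx)$, and its kernel is $\bA$.
The functor $\rho(x,z)=z$ has a left adjoint $\rho^L$, and its kernel is $\bB\modmod FG$.
Writing $\bN_\chi$ for the localizing subcategory generated by the image of $\rho^L$, we get two exact sequences
\[
\bB\xrightarrow{\ell}\Fact(\chi)\to\bA,\qquad \bN_\chi\to\Fact(\chi)\to\bB\modmod FG.
\]
The same construction for factorizations $GFx\to z\to x$ of $\phi_x$ gives
\[
\bA\xrightarrow{\ell}\Fact(\phi)\to\bA,\qquad \bN_\phi\to\Fact(\phi)\to\bA\modmod GF.
\]

The given homotopy and a triangle identity yield $\chi\circ G\varepsilon\simeq\phi F^R$.
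So we can define a functor $\Psi^R:\Fact(\chi)\to\Fact(\phi)$ by
\[
(Gx\to z\to F^Rx)\longmapsto(GFF^Rx\xrightarrow{G\varepsilon}Gx\to z\to F^Rx),
\]
the result being a factorization of $\phi$ at $F^Rx$.
It preserves limits and colimits; let $\Psi$ be its left adjoint.
Comparing right adjoints, we obtain a commutative diagram
\[
\begin{tikzcd}
\bA\ar{r}{\ell}\ar{d}{F} & \Fact(\phi)\ar{r}\ar{d}{\Psi} & \bA\modmod GF\ar{d}\\
\bB\ar{r}{\ell} & \Fact(\chi)\ar{r} & \bB\modmod FG,
\end{tikzcd}
\]
whose outer rectangle defines the map in the statement.
We show that $E$ is cartesian on both squares.

The functor $\Psi^R$ is the identity on the subcategories where $x=0$.
So $\Psi$ induces an equivalence on the quotients by $\ell$, which settles the left square.

For the right square we show that $\Psi$ restricts to an equivalence $\bN_\phi\to\bN_\chi$.
Since $\rho\Psi^R=\rho$, we have $\Psi\rho^L\simeq\rho^L$, so $\Psi$ takes generators to generators.
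We claim that the unit $\id\to\Psi^R\Psi$ becomes invertible after applying $\rho$.
On $\ell(x)$ it becomes the composite
\[
GFx\xrightarrow{GF\eta}GFF^RFx\xrightarrow{G\varepsilon F}GFx,
\]
which is the identity.
The objects $(0,z)$ form the image of the left adjoint of the functor $z'$, and $\Psi^R$ commutes with $z'$.
So $\Psi(0,z)=(0,z)$, and the unit is invertible there.
Every object is an extension of objects of these two kinds, which proves the claim.
The cofibre of the unit thus lies in $\ker\rho$, the right orthogonal of $\bN_\phi$.
Hence $\Psi$ is fully faithful on $\bN_\phi$.
\end{proof}

\subsection{Comparison with infinitesimal neighbourhoods}

\begin{lem}\label{lem:models}
Let $\{A'_n\}$ be a tower of connective algebras in $\Qcoh(X)$.
Assume that each $\pi_0A'_n$ is killed by a power of $\fa$, and that $\sO_Z\to\{\sO_Z\otimes A'_n\}$ is a weak isomorphism.
Then the maps
\[
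\{A_n\}\to\{A_n\otimes A'_n\}\leftarrow\{A'_n\}
\]
are weak isomorphisms.
\end{lem}

\begin{proof}
Each $A'_m$ is nil, so $A'_m\to\{A_n\otimes A'_m\}_n$ is a weak isomorphism by Lemma~\ref{lem:nil}.
Each $A_m$ is a finite extension of the objects $\sO_Z\otimes I^{\otimes j}$, so $A_m\to\{A_m\otimes A'_n\}_n$ is a weak isomorphism.
Now let $m$ vary and pass to the diagonal.
\end{proof}

\begin{cor}\label{cor:free}
Let $E$ be connective.
For stacks $V$ of finite vcd over $X$, the towers $\Phi(V)$ and $\{E(\Qcoh(V);I_n\otimes-)\}_n$ are related by a zigzag of weak isomorphisms, natural in $V$.
\end{cor}

\begin{proof}
The monad attached to $I_n\otimes-$ is given by a connective algebra $Q_n$, whose formation commutes with pullback.
By \eqref{eq:filtration}, we have $\pi_0Q_n=\pi_0A_n$, and the cofibre of $\sO_Z\to\sO_Z\otimes Q_n$ is filtered with graded pieces $\sO_Z\otimes I_n^{\otimes j}[j]$ for $j\ge1$.
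The transition maps are null on each piece, because $\sO_Z\otimes I\to\sO_Z$ is null.
Only finitely many pieces contribute to each homotopy sheaf.
So Lemma~\ref{lem:models} applies to $\{Q_n\}$, and we conclude by Corollary~\ref{cor:weak}.
\end{proof}

\begin{rem}\label{rem:models}
Lemma~\ref{lem:models} also applies to towers of Koszul algebras and, by the Artin--Rees lemma, to the usual thickenings in a classical noetherian stack.
So Theorem~\ref{thm:A} may be read with the formal completions of \cite{KST,BKRS,KeST}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:A}}

We may assume that $X$ has finite vcd.
By Lemma~\ref{lem:JK} it suffices to prove the following: \emph{if $p:Y\to X$ is representable and $\sJ$ and $\sK$ are nil, then $\Phi(X)\to\Phi(Y)$ is a weak isomorphism.}
Put $B=p_*\sO_Y$.

\subsubsection{Reduction to bounded $\sJ$}

For $N\ge1$, consider the connective commutative algebra
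\[
\bar A=\tau_{\ge0}B\times_{\tau_{\le N}\tau_{\ge0}B}\tau_{\le N}\sO_X,
\]
and factor $p$ through $\bar X=\Spec\bar A$.
The kernels and cokernels of the maps $\pi_i\sO_X\to\pi_iB$ are killed by powers of $\fa$.
So the fibre of $\sO_X\to\bar A$ is nil and $N$-connective, and the fibre of $\bar A\to B$ is nil and bounded.

The affine morphism $\iota:Y\times_{\bar X}Y\to Y\times_XY$ is a base change of the diagonal of $\bar X$ over $X$.
The fibre of $\bar A\otimes\bar A\to\bar A$ is $\bar A\otimes\Cofib(\sO_X\to\bar A)$, which is nil.
So the fibre of $\sO\to\iota_*\sO$ is nil, and hence the sheaf $\sK$ attached to $Y\to\bar X$ is again nil.

Apply Theorem~\ref{thm:conn} to $\sO_X\to\bar A$ and to $A_n\to A_n\otimes\bar A$.
It shows that the connectivity of $\Phi(X)\to\Phi(\bar X)$ tends to infinity with $N$, uniformly in $n$.
We may therefore replace $X$ by $\bar X$ and assume that $\sJ$ is bounded.

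\subsubsection{The unit}

Put $\bA=\Qcoh(X)$ and $\bB=\Qcoh(Y)$.
In the square
\[
\begin{tikzcd}
I_n\ar{r}\ar{d} & \sO_X\ar{d}\\
I_n\otimes B\ar{r}\ar[dashed]{ur}{\phi_n} & B,
\end{tikzcd}
\]
the obstruction to a diagonal filler is the map $I_n\otimes\sJ\to\sJ$ on vertical fibres.
By Lemma~\ref{lem:nil} it vanishes for some $n=n_0$.
Choose a filler for $n_0$ and restrict it to get compatible fillers $\phi_n$ for $n\ge n_0$.
We obtain maps of towers
\[
E(\bA;I_n)\xrightarrow{\ \alpha\ }E(\bA;I_n\otimes B)\xrightarrow{\ \beta\ }E(\bB;I_n\otimes p^*p_*)\xrightarrow{\ \gamma\ }E(\bB;I_n),
\]
where a sheaf stands for the functor of tensoring with it.
Here $\alpha$ is induced by the unit and $\gamma$ by the counit.
The map $\beta$ is that of Theorem~\ref{thm:cyclic} for $F=p^*$ and $G=I_n\otimes p_*$, so it is a levelwise isomorphism.

Since $\phi_n$ is a filler, the triangle identity shows that $\gamma\beta\alpha$ is the map induced by $p^*$.
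By Corollary~\ref{cor:free}, it suffices to show that this composite is a weak isomorphism.
The tower $\{I_n\otimes\sJ\}$ is pro-zero, so $\{I_n\}\to\{I_n\otimes B\}$ is an isomorphism of pro-objects over $\sO_X$.
Hence $\alpha$ is a pro-isomorphism.

\subsubsection{The counit}

It remains to treat $\gamma$.
A sheaf $\sF$ on $Y\times_XY$ defines the endofunctor $\pr_{2*}(\sF\otimes\pr_1^*(-))$ of $\bB$.
This construction takes $\sO_{Y\times_XY}\to\sO_\Delta$ to the counit $p^*p_*\to\id$.
It lowers connectivity by at most some constant $d$.

The cofibre of $I_n\otimes\sO_{Y\times_XY}\to I_n\otimes\sO_\Delta$ is $C_n=I_n\otimes\sK[1]$.
The $C_n$ are uniformly bounded below, and their homotopy sheaves are pro-zero by Lemma~\ref{lem:nil}.
So for every $N$, the map $\{\tau_{\ge N}C_n\}\to\{C_n\}$ is a pro-isomorphism.
Represent the resulting morphism $\{I_n\otimes\sO_\Delta\}\to\{\tau_{\ge N}C_n\}$ by a map of towers
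\[
I_{m(n)}\otimes\sO_\Delta\to\tau_{\ge N}C_n,
\]
and let $\sF_n$ be its fibre.
Then $\{\sF_n\}\simeq\{I_n\otimes\sO_{Y\times_XY}\}$ as pro-objects over $\{I_n\otimes\sO_\Delta\}$.
If $W_n$ is the endofunctor defined by $\sF_n$, this identifies $\gamma$ with
\[
\{E(\bB;W_n)\}\to\{E(\bB;I_{m(n)})\}.
\]

The map $W_n\to I_{m(n)}\otimes-$ is $(N-1-d)$-connective.
For $N>d$ it follows that $W_n$ is right t-exact.
By \eqref{eq:filtration}, the monad $T_{W_n}$ is then right t-exact, and $T_{W_n}\to Q_{m(n)}\otimes-$ is $(N-1-d)$-connective.
Theorem~\ref{thm:conn} on $Y$ shows that the connectivity of $E(\bB;W_n)\to E(\bB;I_{m(n)})$ tends to infinity with $N$, uniformly in $n$.
As $N$ was arbitrary, $\gamma$ is a weak isomorphism.
\qed

\begin{rem}\label{rem:spectral}
The proof uses only the $\mathbf{E}_\infty$-structure on $\sO_X$, and the base ring may be the sphere spectrum.
So it applies without change to quasi-compact quasi-separated spectral schemes and spectral algebraic spaces.
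\end{rem}

\section{Modifications of finite Tor-amplitude}\label{sec:perfect}

In this section $\Phi$ is formed with $E(\Perf(-))$.

\subsection{Bounded nil complexes}

\begin{lem}\label{lem:idempotent}\leavevmode
\begin{enumerate}
\item For each $m$, the map $A_m\to\{A_m\otimes A_n\}_n$ is an isomorphism of pro-objects in $\mathbf{E}_\infty$-algebras.
\item A bounded nil complex on a stack over $X$ has an $A_m$-module structure for some $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $B$ is a commutative $\sO_Z$-algebra, the augmented cosimplicial algebra $B\to B\otimes\sO_Z^{\otimes(\bullet+1)}$ is split.
So it remains a limit diagram in pro-objects, which says that $B\simeq\{B\otimes A_n\}_n$.
This conclusion is stable under finite limits in $B$, and $A_m$ is a finite limit of the algebras $\sO_Z^{\otimes j}$ with $j\ge1$.

(ii) The complex is a finite extension of $A_1$-modules.
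So it suffices to show that an $\sO$-linear map $u:M\to M'$ between $A_m$-modules can be made $A_n$-linear for some $n\ge m$.
By (i), $\colim_n\Maps(A_n,B)$ is contractible for every commutative $A_m$-algebra $B$.
So the two algebra maps $A_n\to A_m\otimes A_m$ are homotopic for large $n$.
Factor $u$ as $M\to M\otimes A_m\to M'$.
The first map is linear for the action of $A_m$ on the left factor, and the second for its action on the right factor.
The two actions agree after restriction to $A_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $V$ be $X$ or $Y$.
Let $\sF$ be an almost perfect complex on $V\times_XV$, of finite Tor-amplitude relative to $\pr_2$.
Then $\pr_{2*}\sF$ is almost perfect by \cite[Thm.~5.6.0.2]{SAG} and of finite Tor-amplitude by the projection formula, hence perfect.
It follows that the integral transform $T_\sF$ preserves perfect complexes, also after any base change on $X$.
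The same is true of $p_*$.
These functors commute with restriction to the $Z_n$, so they act on the towers $\Phi$.

The kernels $\sJ$ (for $V=X$) and $\sK$ (for $V=Y$) are of this type.
By additivity,
\[
\Phi(p_*)\Phi(p^*)=\id-\Phi(T_\sJ),\qquad \Phi(p^*)\Phi(p_*)=\id+\Phi(T_\sK).
\]
It therefore suffices to show that $\Phi(T_\sF)$ is zero as a map of pro-spectra for $\sF\in\{\sJ,\sK\}$.

The hypotheses imply that $\sF$ is bounded, and it is nil by Lemma~\ref{lem:JK}.
By Lemma~\ref{lem:idempotent}(ii) we have $\sF\simeq i_*\sF'$, where $i:V_m\times_XV\to V\times_XV$.
So $T_\sF$ is restriction to $V_m$ followed by $T_{\sF'}$.
If $M$ is perfect on $V_m$, then $i_*(\sF'\otimes\pr_1^*M)$ lies locally in $\thick(\sF)$, so its direct image under $\pr_2$ is perfect.
Thus $T_{\sF'}$ preserves perfect complexes, again after any base change.
Hence $\Phi(T_\sF)$ factors through $\Phi(V_m)$, which is pro-zero by Lemma~\ref{lem:idempotent}(i).
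\qed

\subsection{Proof of Theorem~\ref{thm:C}}

Put $A=k[t,\epsilon]/(\epsilon^2)$.
Then $Y=\Spec B$, where $B=k[t,\delta]/(\delta^2)$ and $\epsilon=t\delta$.
We have $Z_n=\Spec A/t^n$ and $Y_n=\Spec B/t^n$.

\subsubsection{Hochschild homology}

Give $t$ weight $1$ and $\delta$ weight $-1$, and form $\Phi$ with $\HH$.
The rings $A$ and $A/t^n$ live in weights $\ge0$, so $\Phi(X)$ vanishes in negative weights.
On the other hand,
\[
\Phi(Y)_n\simeq\Fib\big(\HH(k[t])\to\HH(k[t]/t^n)\big)\otimes_k\HH(k[\delta]/\delta^2).
\]
For odd $w$, the normalized Hochschild cycle $\delta^{\otimes w}$ is a nonzero class of weight $-w$.
Indeed, the only chain that could bound it is $1\otimes\delta^{\otimes w}$, whose boundary is $(1+(-1)^w)\delta^{\otimes w}$.

Given $m$, take $w>m$ odd.
Multiply this class by a lift of $t^m\in\HH_0(k[t])$ to the relative term.
We get a class of negative weight in $\pi_{w-1}\Phi(Y)_m$ with nonzero image in $\HH_*(B)$, and so with nonzero image in $\pi_*\Phi(Y)_1$.
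Thus no transition map from level $m$ to level $1$ in the cofibre of $\Phi(X)\to\Phi(Y)$ vanishes on the sum of all homotopy groups.
Both claims of (i) follow.

\subsubsection{Wild stabilizers}

Let $C_2=\bZ/2$.
A perfect complex on $\Spec R\times BC_2$ is a perfect $R$-module with an action of $C_2$.
Let $\Lambda$ be $k[t]$ or $k(t)$.
For such a complex $M$ over $\Lambda[\epsilon]/(\epsilon^2)$, put $\bar M=M\otimes_{\Lambda[\epsilon]/(\epsilon^2)}\Lambda$ and consider the Tate cohomology
\[
H(M)=\hat H^0(C_2,\bar M).
\]
This is a finitely generated $\Lambda$-module, and its formation commutes with $k[t]\to k(t)$.
In characteristic $2$, Tate cohomology of $C_2$ is periodic of period $1$.
So the Bockstein $\bar M\to\bar M[1]$ induces a natural endomorphism $b$ of $H(M)$.

For $\Lambda=k(t)$, let $\nu(M)\in\bZ/2$ be the parity of the dimension of the generalized eigenspace of $b$ for the eigenvalue $1/t$.
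An exact triangle gives a cyclic exact sequence of three vector spaces, compatible with $b$.
So $\nu$ is additive.
By restriction to the generic fibre, it defines a homomorphism on $\K_0(\Perf(Y\times BC_2))$.
It vanishes on classes coming from $X\times BC_2$, because for those the eigenvalues of $b$ are integral over $k[t]$.

For $f\in k[t]$, let $L_f$ be the module $B$ with the generator of $C_2$ acting by $1+f\delta$.
Over $k(t)$, the space $H(L_f)$ is a line on which $b$ acts by $f/t$.
So for every $m\ge1$, the class $\xi_m=[L_1]-[L_{1+t^m}]$ has $\nu(\xi_m)=1$, and it does not come from $X\times BC_2$.
But it restricts to zero on $Y_m\times BC_2$.
The pairs $(\xi_m,0)$ show that the Mayer--Vietoris sequence of pro-groups in degree $0$ is not exact in the middle.
This proves (ii).
\qed

\section{The cdh topology}\label{sec:cdh}

\subsection{Nil-invariance}

The device of trading a square-zero extension for a more highly connective map comes from \cite{LT1}.

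\begin{prop}\label{prop:nilinv}
Let $X$ have finite vcd and let $E$ be truncating.
If a map of connective algebras in $\Qcoh(X)$ is surjective on $\pi_0$ with nilpotent kernel, then $E$ inverts it.
\end{prop}

\begin{proof}
Let $P(j)$ be the assertion that $E$ inverts all $j$-connective maps of connective algebras.
By Theorem~\ref{thm:conn}, it holds for $j>e$.

Let $j\ge0$ and assume $P(j+1)$.
Let $A\to\bar A$ be a map of connective algebras whose fibre $M$ is $j$-connective and lifts to an $(A,\bar A)$-bimodule.
We claim that $E(A)\simeq E(\bar A)$.
Apply Theorem~\ref{thm:cyclic} to
\[
F=\bar A\otimes_A-,\qquad G=M\otimes_{\bar A}-,\qquad \chi=0,
\]
with $\phi$ induced by $M\to A$.
It identifies $E(\Mod_A;M)$ with the fibre of $E(\bar A)\to E(T)$, where $T$ is the tensor algebra over $\bar A$ on $\bar A\otimes_AM[1]$.
The augmentation $T\to\bar A$ is $(j+1)$-connective, so this fibre vanishes.

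Hence $E(A)\simeq E(Q)$, where $Q$ is the algebra with $\Mod_Q=\Mod_A\modmod M$.
The null-homotopy of $M\to\bar A$ gives an algebra map $Q\to\bar A$, which is invertible on $\on{Fil}_1Q$.
By \eqref{eq:filtration}, this map is $(2j+2)$-connective, so $E$ inverts it.
This proves the claim.

For $j\ge1$, the claim applies to $\tau_{\le j}A\to\tau_{\le j-1}A$, whose fibre is a bimodule over $\pi_0A$.
So $E(A)\simeq E(\tau_{\le j-1}A)$ for all connective $A$, which gives $P(j)$.
By descending induction $P(1)$ holds, and we may assume that the algebras in the statement are discrete.
The claim for $j=0$ handles the quotient by a square-zero ideal, and we iterate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Part (i) follows from Proposition~\ref{prop:nilinv} by Nisnevich d\'evissage.
By (i), the towers $\{E(Z_n)\}$ and $\{E(Y_n)\}$ are constant.
A truncating invariant is connective, so (ii) follows from Theorem~\ref{thm:A}.

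For (iii), Nisnevich squares are covered by Lemma~\ref{lem:Nis}.
Let $X$ be classical and moderate, and let $Z\subseteq X$ be a finitely presented closed substack.
Let $Y\to X$ be a representable proper morphism of classical stacks which is finitely presented and invertible over $X\smallsetminus Z$.
By \cite{Ry2} and \cite[App.~B]{Ry1}, these data are the classical base change of data of the same kind on a noetherian stack $X_0$.
The derived base change along $X\to X_0$ is an abstract blow-up of $X$ in our sense, so (ii) applies to it.
By (i), we may replace each stack in the resulting square by its classical truncation.
\qed

\end{document}
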